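\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\uzeta}{\underline{\zeta}}
\newcommand{\ueta}{\underline{\eta}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\Op}{{\rm Op}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
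\newtheorem{rem}[theo]{Remark}
\newtheorem{nota}[theo]{Notations}
\newtheorem{assumption}[theo]{Assumption}
\numberwithin{equation}{section}

\title{Amplification of pulses up to the breaking time,\\ with the optimal rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weakly stable semilinear hyperbolic boundary problems with pulse data of wavelength $\eps$. Coulombel and Williams proved that for small, decaying data the solution is an amplified pulse whose amplitude solves a Burgers equation on the boundary. Their error bound is a small power of $\eps$, namely $\eps^{1/13}$ in dimensions two and three. We prove that the error is $O(\eps)$ in every dimension, and that it is bounded below by a multiple of $\eps$ unless the data vanish at the center of the pulse. The data may be of any size, and they belong to an unweighted Sobolev space. The result holds on every time interval that ends before the Burgers equation breaks at the center of the pulse. From that time on there is no uniformly Lipschitz family of solutions. The proof rests on an energy estimate that requires only Lipschitz coefficients, and it uses neither Nash--Moser iteration nor a singular pseudodifferential calculus.
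\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns pulses in semilinear hyperbolic boundary problems for which the uniform Lopatinskii condition fails at a frequency $\beta$ in the hyperbolic region. At such a frequency the solution is larger than the boundary data by a factor $1/\eps$, where $\eps$ is the wavelength.

Write $x=(x',x_d)=(t,y,x_d)$ and $\partial_0=\partial_t$. In $x_d\ge0$ we consider the real $N\times N$ system
\begin{equation}\label{v}
\tilde L(\partial)v+f(v)=0,\qquad g(v)|_{x_d=0}=\eps^2\,G\Big(x',\frac{\beta\cdot x'}{\eps}\Big),\qquad v=0\text{ in }t<0,
\end{equation}
where
\[
\tilde L(\partial)=B_d^{-1}\Big(\partial_t+\sum_{j=1}^dB_j\partial_j\Big)=\partial_d+\sum_{j=0}^{d-1}A_j\partial_j .
\]
The maps $f:\R^N\to\R^N$ and $g:\R^N\to\R^p$ are smooth and vanish at $0$. Set $E=f'(0)$, $B=g'(0)$ and $v=\eps u$. Then \eqref{v} becomes
\begin{equation}\label{u}
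\tilde L(\partial)u+Eu+\eps\,q(u)=0,\qquad \big(Bu+\eps\,r(u)\big)|_{x_d=0}=\eps\,G\Big(x',\frac{\beta\cdot x'}{\eps}\Big),
\end{equation}
with $u=0$ in $t<0$. Here $q(u)=\eps^{-2}(f(\eps u)-\eps Eu)$ and $r(u)=\eps^{-2}(g(\eps u)-\eps Bu)$ are smooth in $(\eps,u)$ up to $\eps=0$. At $\eps=0$ they are the quadratic maps $q_0(u,u)=\frac12f''(0)(u,u)$ and $r_0(u,u)=\frac12g''(0)(u,u)$.

Amplification was found formally by Majda and Rosales \cite{MR}. It was justified for linear wavetrains in \cite{CG} and for semilinear wavetrains in \cite{CGW}. Pulses were treated by Coulombel and Williams \cite{CW2}. On a given time interval, and for $G$ small in a Sobolev space with weights in the fast variable, they construct a solution $u_\eps$ of \eqref{u} and an approximate solution $u_\eps^{app}$ of size one such that
\begin{equation}\label{old}
|u_\eps-u^{app}_\eps|_{L^\infty}\le C\,\eps^{\frac1{2M_1+3}},
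\end{equation}
where $M_1$ is the least integer greater than $\frac d2+3$. Two questions remain.

\medskip
(1) What is the true size of the error?

(2) If $G$ is not small, for how long does the approximation hold?
\medskip

\noindent Theorem \ref{main} answers both.

As far as we know, \eqref{old} has not been improved. For a single pulse in free space, Alterman and Rauch \cite{AR} obtained the rate $\eps$. Under the \emph{uniform} Lopatinskii condition, reflected pulses were studied in \cite{CW1}, and Williams \cite{W2} later obtained the rate $\sqrt\eps$ locally, for semilinear systems with variable coefficients. The recent paper \cite{WW} treats grazing pulses of low regularity. For the quasilinear analogue of \eqref{v}, approximate solutions are constructed in \cite{CW3}. We do not consider that problem.

\subsection{Assumptions}

Our structural hypotheses are those that \cite{CW2} imposes on the linearized problem $(\tilde L(\partial),B)$.

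\begin{assumption}\label{a1}
For $\xi\in\R^d\setminus\{0\}$, the matrix $\sum_{j=1}^d\xi_jB_j$ is diagonalizable, with real eigenvalues of constant multiplicity. The matrix $B_d$ is invertible and has $p$ positive eigenvalues, where $1\le p\le N-1$. The matrix $B$ has rank $p$.
\end{assumption}

Let $\Xi$ be the set of $\zeta=(\tau-i\gamma,\eta)\in(\C\times\R^{d-1})\setminus\{0\}$ with $\gamma\ge0$, and let $\Sigma=\Xi\cap\{|\zeta|=1\}$. Put
\[
A(\zeta)=(\tau-i\gamma)A_0+\sum_{j=1}^{d-1}\eta_jA_j,\qquad \cA(\zeta)=-iA(\zeta).
\]
For $\gamma>0$ the stable subspace $\E^s(\zeta)$ of $\cA(\zeta)$ has dimension $p$, and it extends continuously to $\Xi$ \cite{K,Met}. The \emph{hyperbolic region} consists of the points with $\gamma=0$ at which $\cA$ is diagonalizable with purely imaginary eigenvalues. The next assumption defines the WR class of \cite{BRSZ}, in the form given in \cite{CG}.

\begin{assumption}\label{a2}
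The set $\Upsilon=\{\zeta\in\Sigma:\ker B\cap\E^s(\zeta)\neq\{0\}\}$ is contained in the hyperbolic region, and $\beta=(\underline\tau,\ueta)\in\Upsilon$. Near each point of $\Upsilon$ in $\Sigma$ there are a smooth basis $E_1,\dots,E_p$ of $\E^s$, a smooth invertible matrix $P$ and a smooth real function $\sigma$ such that
\[
B\,(E_1\ \cdots\ E_p)=P\,{\rm diag}(\gamma+i\sigma,1,\dots,1).
\]
\end{assumption}

\begin{lem}\label{local}
Each $\uzeta\in\Upsilon$ has a conic neighborhood $\cV$ in $\Xi$ on which the following hold for some $c>0$.

(a) We have $\cA(\zeta)=\sum_mi\omega_m(\zeta)\Pi_m(\zeta)$, with distinct $\omega_m$ and spectral projectors $\Pi_m$. These are smooth, homogeneous, holomorphic in $\tau-i\gamma$, and real when $\gamma=0$. Each index $m$ is either \emph{incoming} ($\partial_\tau\omega_m(\uzeta)<0$ and $\re(i\omega_m)\le-c\gamma$) or \emph{outgoing} ($\partial_\tau\omega_m(\uzeta)>0$ and $\re(i\omega_m)\ge c\gamma$). The sum $\Pi_{in}$ of the incoming projectors has range $\E^s$.

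(b) $|\eta|\ge c|\zeta|$.

(c) Let the columns of $Q_0$ form a real basis of $\E^s(\uzeta)$. Set $Q_{in}=\Pi_{in}Q_0$ and $\Delta=\det(BQ_{in})$. Then $\partial_\tau\Delta(\uzeta)\ne0$, and $\pm|\zeta|\,\im\Delta\ge c\gamma$ for one choice of sign.
\end{lem}

\begin{proof}
Part (a) is standard; see \cite{Met,CG} and \cite[Section 1.1]{CW2}. When $\eta=0$, the space $\E^s$ is the positive spectral subspace of $B_d$, whatever $\tau$ and $\gamma$ are. Since $\Upsilon$ has no point with $\gamma>0$, it has none with $\eta=0$. This gives (b).

On $\Sigma$, the function $\Delta$ is a nonvanishing multiple of $\gamma+i\sigma$. As $\sigma$ is real, $\partial_\gamma\Delta(\uzeta)\neq0$. Part (c) follows, because $\Delta$ is real for $\gamma=0$ and $\partial_\gamma\Delta=-i\partial_\tau\Delta$.
\end{proof}

At the frequency $\beta$ we write $\omega_m=\omega_m(\beta)$ and $P_m=\Pi_m(\beta)$. Let $\cI$ and $\cO$ be the sets of incoming and outgoing indices, and set
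\[
\bw_m=-\nabla_{\tau,\eta}\,\omega_m(\beta)\in\R^d,\qquad E_m=P_mEP_m,\qquad \cM=\sum_{j=0}^{d-1}A_j\partial_j+E .
\]
The time component of $\bw_m$ is positive for $m\in\cI$ and negative for $m\in\cO$. The phase $\phi_m=\beta\cdot x'+\omega_mx_d$ equals $\beta\cdot(x'-x_d\bw_m)$ by Euler's identity.

Choose a real vector $e$ spanning the line $\ker B\cap\E^s(\beta)$, and put $e_m=P_me$. Thus $e_m=0$ for $m\in\cO$. Choose $b\in\R^p\setminus\{0\}$ with $b\cdot B\,\E^s(\beta)=0$.

\subsection{Main results}

Let $\Omega_T=\{(x,\theta):t<T,\ x_d\ge0,\ \theta\in\R\}$ and $b\Omega_T=\{(x',\theta):t<T\}$. Throughout the paper, $s$ is an integer and
\begin{equation}\label{G}
s>\frac{d+1}2+6,\qquad G\in H^{s+1}(b\Omega_T)\text{ for every }T,\qquad G=0\text{ in }t<0 .
\end{equation}
Define an operator on scalar functions by
\begin{equation}\label{X}
Xa=\sum_{j\in\cO}\sum_{m\in\cI}\frac{b\cdot BP_j\,\cM(a\,e_m)}{\omega_j-\omega_m}.
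\end{equation}
By Lemma \ref{lop} we may normalize $b$ so that $X=\bw\cdot\nabla_{x'}+c_0$, where $\bw$ has time component $1$ and $\beta\cdot\bw=0$. With $\kappa=b\cdot r_0(e,e)$, the amplitude equation is
\begin{equation}\label{burgers}
Xa+\kappa\,\partial_\theta(a^2)=\partial_\theta(b\cdot G),\qquad a=0\text{ in }t<0 .
\end{equation}
The approximate solution is the same as in \cite{CW2}:
\begin{equation}\label{app}
u^{app}_\eps(x)=\sum_{m\in\cI}a\Big(x'-x_d\bw_m,\frac{\phi_m(x)}\eps\Big)\,{\rm e}^{-x_dE_m}e_m .
\end{equation}

The characteristics of \eqref{burgers} are given by
\begin{equation}\label{char}
x'=(0,y_0)+t\bw,\qquad \dot\theta=2\kappa a,\qquad \dot a+c_0a=\partial_\theta(b\cdot G)(x',\theta),
\end{equation}
with $(\theta,a)=(\theta_0,0)$ at $t=0$. Each of them stays in a hyperplane $\beta\cdot x'={\rm const}$. We call $\{\beta\cdot x'=0\}$ the \emph{center} of the pulse. Let $\cJ(t,y_0,\theta_0)=\partial\theta/\partial\theta_0$. The \emph{breaking time} at the center is
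\[
T^*=\sup\big\{T:\ \inf\{\cJ(t,y_0,\theta_0):0\le t\le T,\ \ueta\cdot y_0=0,\ \theta_0\in\R\}>0\big\}.
\]
We define $T^\sharp$ in the same way, without the restriction $\ueta\cdot y_0=0$. Then $0<T^\sharp\le T^*\le\infty$. For $T<T^*$ and $\eps$ small, the method of characteristics determines $a$ at all the points that occur in \eqref{app} (Lemma \ref{modify}).

\begin{theo}\label{main}
Make Assumptions \ref{a1} and \ref{a2}, and let $G$ satisfy \eqref{G}.

(a) Let $0<T<T^*$. There are $\eps_0>0$ and $C$ such that, for $0<\eps\le\eps_0$, the problem \eqref{u} has a unique solution $u_\eps\in H^2\cap W^{1,\infty}$ on $(-\infty,T)\times\R^d_+$, and
\[
|u_\eps-u_\eps^{app}|_{L^\infty}\le C\eps,\qquad |\nabla(\eps u_\eps)|_{L^\infty}\le C .
\]

(b) If in addition $G$ does not vanish identically on $\{t<T,\ \beta\cdot x'=0\}\times\R_\theta$, then
\[
\liminf_{\eps\to0}\ \eps^{-1}|u_\eps-u_\eps^{app}|_{L^\infty}>0 .
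\]

(c) If $T^*<\infty$, then
\[
\lim_{T\uparrow T^*}\ \liminf_{\eps\to0}\ |\nabla(\eps u_\eps)|_{L^\infty(t<T)}=\infty .
\]
In particular, the conclusion of (a) is false for every $T\ge T^*$.
\end{theo}

\begin{rem}
\textup{a) There is no smallness condition and no weight in $\theta$. For $d=2$ the theorem requires $G\in H^9$, whereas \cite{CW2} requires $26$ derivatives and as many powers of $\theta$. If $\kappa=0$, for instance if the boundary condition is linear, then $T^*=\infty$.}

\textup{b) Part (c) identifies the maximal interval on which $v_\eps=\eps u_\eps$ is Lipschitz uniformly in $\eps$. We do not prove that $v_\eps$ itself becomes singular for a fixed $\eps$.}
\end{rem}

\subsection{Exact solutions and singular systems}

As in \cite{JMR,W1,CGW,CW2}, we seek $u_\eps(x)=U(x,\beta\cdot x'/\eps)$, where $U$ solves the singular system
\begin{equation}\label{sing}
\cL U+\eps\,q(U)=0,\qquad \big(BU+\eps\,r(U)\big)|_{x_d=0}=\eps\,G,\qquad U=0\text{ in }t<0 .
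\end{equation}
Here
\begin{equation}\label{L}
\cL=\partial_d+\eps^{-1}A(\beta)\partial_\theta+\cM=\sum_mP_mD_m+\cM,\qquad D_m=\partial_d-\eps^{-1}\omega_m\partial_\theta .
\end{equation}
For each fixed $\theta$, the function $U(x,\theta+\beta\cdot x'/\eps)$ solves a problem of the form \eqref{u}. The coefficients of its linearization are Lipschitz uniformly in $\eps$, but their second derivatives are of size $1/\eps$. Our first step is therefore an $L^2$ estimate for WR problems whose constants depend only on Lipschitz norms (Proposition \ref{linear}).

Estimates with loss of one derivative for weakly stable problems are known for more regular coefficients \cite{C}; see also \cite{Cor}. Versions for singular systems are proved in \cite{CGW,CW2}. From \cite{C,CGW} we take the idea of removing the zero order coupling by a change of unknown of order $-1$. Proposition \ref{linear} yields a bound for high derivatives of $U$ in terms of its Lipschitz norm, with no smallness condition on $G$.

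\subsection{Error analysis}

The correctors in \cite{CW2} involve primitives in $\theta$, which need not decay. Following \cite{AR}, they are cut off at low frequency, and the size of the cutoff leads to the exponent in \eqref{old}.

We keep the idea of a low frequency regularization, but apply it to the exact solution. The function $\Theta=(\partial_\theta+\eps)^{-1}U$ turns out to be bounded uniformly in $\eps$. This uses the fact that our linear estimate has no term of the form $|F/\eps|$, in contrast with the one in \cite{CW2}. With $\Theta$ we diagonalize \eqref{sing} and show that the trace of $U$ satisfies \eqref{burgers} up to $O(\eps)$. All interactions of incoming pulses are controlled by one application of the Cauchy--Schwarz inequality. The error estimate then improves the Lipschitz bound, and a continuation argument reaches every $T<T^\sharp$. A modification of $G$ that leaves \eqref{u} unchanged extends the result to $T<T^*$.

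\section{Analysis of profile equations}

\subsection{The transport operators}

Differentiating $A(\zeta)=-\sum\omega_m(\zeta)\Pi_m(\zeta)$ at $\beta$ gives Lax's identity $P_mA(\xi)P_m=(\bw_m\cdot\xi)P_m$. Hence, on functions $V=P_mV$,
\[
X_m:=D_m+P_m\cM=D_m+\bw_m\cdot\nabla_{x'}+E_m .
\]
Let $\Gamma_m^z(x,\theta)=(x'+z\bw_m,\,x_d+z,\,\theta-z\omega_m/\eps)$. If $V=P_mV\in H^1(\Omega_T)$ vanishes in $t<0$, integration along these lines gives
\begin{align}
V&={\rm e}^{-x_dE_m}\,V\circ\Gamma_m^{-x_d}+\int_0^{x_d}{\rm e}^{-zE_m}(X_mV)\circ\Gamma_m^{-z}\,{\rm d}z &&(m\in\cI),\label{in}\\
V&=-\int_0^\infty {\rm e}^{zE_m}(X_mV)\circ\Gamma_m^{z}\,{\rm d}z=:X_m^{-1}(X_mV)&&(m\in\cO).\label{out}
\end{align}
In both formulas time decreases along the path, so the integrands vanish for $z>CT$. The two integral operators are therefore bounded on $L^\infty$, $L^2(\R_+;H^n)$ and $C_b(\overline\R_+;H^n)$, uniformly in $\eps$.

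For $l\ne m$ and $\Phi=P_m\Phi$ we will also use the identity
\begin{equation}\label{nonres}
\partial_\theta\Phi=\frac{\eps}{\omega_l-\omega_m}\Big(X_m\Phi-(D_l+P_m\cM)\Phi\Big).
\end{equation}

\subsection{The amplitude equation}

The following fact is due to Coulombel and Gu\`es \cite{CG}. We include its short proof.

\begin{lem}\label{lop}
The principal symbol of $X$ is a nonzero multiple of ${\rm d}\Delta(\beta)$. In particular it vanishes at $\beta$, and the coefficient of $\partial_t$ in $X$ is not zero.
\end{lem}

\begin{proof}
The formula for the derivative of a spectral projector gives
\[
\big({\rm d}\Pi_{in}(\beta)\,\xi\big)\,e=\sum_{j\in\cO}\sum_{m\in\cI}\frac{P_jA(\xi)e_m}{\omega_j-\omega_m}.
\]
The matrix $BQ_{in}(\beta)$ has rank $p-1$. Its adjugate is thus a nonzero multiple of $v\,b^T$, where $Q_0v=e$. By Jacobi's formula, ${\rm d}\Delta(\beta)\xi$ is a nonzero multiple of $b\cdot B({\rm d}\Pi_{in}(\beta)\xi)e$. Finally, $\Delta$ is homogeneous of degree $0$ and $\partial_\tau\Delta(\beta)\ne0$.
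\end{proof}

We recall the classical theory of \eqref{burgers}. For $T<T^\sharp$, the characteristics \eqref{char} define a solution that is bounded together with its first derivatives. By the usual energy estimates it belongs to $H^s(b\Omega_T)$. For $t<T^*$ the solution is defined at the center.

Since $G\in W^{3,\infty}(b\Omega_T)$, Gronwall's lemma gives two stability properties on bounded time intervals. The function $\cJ$ is uniformly Lipschitz in $(t,y_0)$, and it changes by a uniformly small amount under a small change of $G$ in $W^{2,\infty}$. As $\partial_t\cJ=2\kappa(\partial_\theta a)\cJ$, it follows that
\begin{equation}\label{blow}
T^*<\infty\quad\Longrightarrow\quad\sup\big\{|\partial_\theta a(x',\theta)|:t<T^*,\ \beta\cdot x'=0,\ \theta\in\R\big\}=\infty .
\end{equation}

\begin{lem}\label{modify}
Let $T<T^*$. There are $\delta_0,R>0$ and a function $\tilde G$ satisfying \eqref{G} such that $T^\sharp(\tilde G)>T$ and
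\[
\tilde G=G\quad\text{on }\{|\beta\cdot x'|\le\delta_0\}\cup\{|\theta|\ge R\}.
\]
For small $\eps$, replacing $G$ by $\tilde G$ changes neither \eqref{u} nor \eqref{app} in $t<T$.
\end{lem}

\begin{proof}
Fix $T<T'<T^*$. Choose $\delta_0$ so that $\cJ$ has a positive lower bound for $t\le T'$ and $|\ueta\cdot y_0|\le2\delta_0$. Let $\lambda\ge0$ be a smooth function equal to $0$ on $[-\delta_0,\delta_0]$ and to $T'$ outside $[-2\delta_0,2\delta_0]$. Set
\[
G^\flat(x',\theta)=G\big(x'-\lambda(\beta\cdot x')\bw,\theta\big).
\]
This function satisfies \eqref{G}. On each hyperplane $\beta\cdot x'={\rm const}$ it is $G$ delayed along $\bw$. Its Jacobian is therefore $\cJ(t-\lambda(\ueta\cdot y_0),y_0,\theta_0)$, with $\cJ=1$ for negative times, and this has a positive lower bound for $t\le T'$.

Let $\chi$ be smooth, with $\chi(\theta)=0$ for $|\theta|\le\frac12$ and $\chi(\theta)=1$ for $|\theta|\ge1$. Put $\tilde G=G^\flat+\chi(\theta/R)(G-G^\flat)$. As $R\to\infty$ we have $\tilde G\to G^\flat$ in $H^{s+1}(b\Omega_{T'})$. Hence $T^\sharp(\tilde G)>T$ for large $R$.

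Characteristics keep $\beta\cdot x'$ fixed and move a bounded distance in $\theta$. So $G$ and $\tilde G$ give the same amplitude on a set $\{|\beta\cdot x'|\le\delta_0\}\cup\{|\theta|\ge R'\}$ with $R'\ge R$. For $\eps\le\delta_0/R'$ this set contains the graph $\theta=\beta\cdot x'/\eps$. Only points of that graph occur in \eqref{u} and \eqref{app}.
\end{proof}

\section{The exact solution of the singular system}

\subsection{The linear estimate}

In this subsection functions depend on $x$ only. We write $|u|_\gamma$ for the $L^2$ norm of ${\rm e}^{-\gamma t}u$ on the half-space, and $\langle u\rangle_\gamma$ for the $L^2$ norm of its trace on $x_d=0$. Let $\Lambda_y=(\gamma^2+|D_y|^2)^{1/2}$.

Fix $\varrho\in C_c^\infty(\{|\eta|<2\})$ with $0\le\varrho\le1$ and $\varrho=1$ near $0$, and take it even. Set $J=\varrho(\nu D_y)$ for $0\le\nu\le1$, so that $J=I$ when $\nu=0$. Consider the problem
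\begin{equation}\label{lin}
\tilde L(\partial)u+Eu+Jh(x)Ju=F,\qquad \big(Bu+J\psi(x')Ju\big)|_{x_d=0}=H,
\end{equation}
where $h$ and $\psi$ are real matrices.

\begin{prop}[Main $L^2$ linear estimate]\label{linear}
There is $\delta>0$, depending only on $(\tilde L,B)$, with the following property. For each $K$ there are $C_K$ and $\gamma_K\ge1$ such that, if
\begin{equation}\label{coef}
|E|+|h|_{W^{1,\infty}}+|\psi|_{W^{1,\infty}}\le K,\qquad|\psi|_{L^\infty}\le\delta,
\end{equation}
then for all $\nu\in[0,1]$ and $\gamma\ge\gamma_K$, every solution of \eqref{lin} with $|\Lambda_yu|_\gamma+\langle\Lambda_yu\rangle_\gamma<\infty$ satisfies
\begin{equation}\label{est}
\gamma|u|_\gamma^2+\langle u\rangle_\gamma^2\le C_K\Big(\frac{|\Lambda_yF|_\gamma^2}{\gamma^3}+\frac{\langle\Lambda_yH\rangle_\gamma^2}{\gamma^2}\Big).
\end{equation}
\end{prop}

\begin{proof}
We multiply $u,F,H$ by ${\rm e}^{-\gamma t}$, keep their names, and drop the index $\gamma$. With $\cD=E+JhJ$, the interior equation is
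\[
\partial_du=\cA(D)u+F-\cD u .
\]
We identify symbols with the corresponding Fourier multipliers in $x'$, and let $\Lambda$ have symbol $|\zeta|$. Denote the left side of \eqref{est} by $\cN$, and the bracket on the right by $\cN_0$. Constants $C$ and $c$ do not depend on $K$.

Since $J$ is a contraction on $L^2$ and commutes with multipliers, Lemma \ref{comm} shows that
\begin{equation}\label{Dcomm}
\partial_d\cD,\qquad[\mu_1,\cD],\qquad\Lambda[\mu_0,\cD],\qquad\Lambda\cD\Lambda^{-1}
\end{equation}
have norm at most $C_K$ on $L^2$, for scalar symbols $\mu_n\in S^n$.

The set $\Upsilon$ is compact. Choose a finite smooth partition of unity on $\Xi$, homogeneous of degree $0$. One element $\chi_0$ vanishes near $\Upsilon$, and each of the others is supported in a set $\cV$ as in Lemma \ref{local}.

\textbf{1.) Away from $\Upsilon$.} On the support of $\chi_0$ the Lopatinskii condition holds uniformly. Kreiss symmetrizers \cite{K,Met,BS} give, for such $\zeta$ and all $w\in H^1(\R_+)$,
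\[
\gamma\|w\|_{L^2}^2+|w(0)|^2\le C\big(\gamma^{-1}\|w'-\cA(\zeta)w\|_{L^2}^2+|Bw(0)|^2\big).
\]
By Plancherel's theorem,
\begin{equation}\label{away}
\gamma|\chi_0u|^2+\langle\chi_0u\rangle^2\le C\cN_0+(C\delta^2+C_K\gamma^{-2})\cN .
\end{equation}

\textbf{2.) Outgoing modes near $\Upsilon$.} Let $\chi$ be another element of the partition, supported in $\cV$. Let $\tilde\chi$ be a real homogeneous cutoff supported in $\cV$ and equal to $1$ on ${\rm supp}\,\chi$. We extend the $\omega_m(\zeta)$ from ${\rm supp}\,\tilde\chi$ to symbols in $S^1$. In steps 2--4, incoming and outgoing refer to $\cV$. By Lemma \ref{local}(b), $|\Lambda\chi w|\le C|\Lambda_yw|$.

The functions $u_m=\chi\Pi_mu$ satisfy
\begin{equation}\label{um}
(\partial_d-i\omega_m)u_m=\chi\Pi_m(F-\cD u)=\chi\Pi_mF-\tilde\chi\Pi_m\cD\sum_lu_l-\tilde\chi\Pi_m[\chi,\cD]u .
\end{equation}
For $j$ outgoing, set
\[
z_j=u_j+\sum_{l\ne j}n_{jl}\,\cD u_l,\qquad n_{jl}=\frac{\tilde\chi\Pi_j}{i(\omega_l-\omega_j)}\in S^{-1}.
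\]
We compute
\[
(\partial_d-i\omega_j)\,n_{jl}\cD u_l=\tilde\chi\Pi_j\cD u_l+n_{jl}\big\{(\partial_d\cD)u_l+\cD(\partial_d-i\omega_l)u_l+i[\cD,\omega_l]u_l\big\}.
\]
Adding these identities to \eqref{um} and using \eqref{Dcomm}, we get
\[
(\partial_d-i\omega_j)z_j=\chi\Pi_jF-\tilde\chi\Pi_j\cD u_j+R_j,\qquad|\Lambda R_j|\le C_K(|F|+|u|).
\]
Moreover, $|\Lambda(z_j-u_j)|\le C_K|u|$ and $\langle\Lambda(z_j-u_j)\rangle\le C_K\langle u\rangle$. Since $\re(i\omega_j)\ge c\gamma$ on the spectrum of $z_j$, integration from $x_d=+\infty$ gives
\[
\gamma|\Lambda z_j|^2+\langle\Lambda z_j\rangle^2\le C_K\gamma^{-1}\big(|\Lambda_yF|^2+|\Lambda z_j|^2+|u|^2\big).
\]
For large $\gamma$ we absorb the middle term and obtain
\begin{equation}\label{uout}
\gamma|\Lambda u_j|^2+\langle\Lambda u_j\rangle^2\le C_K(\gamma^2\cN_0+\cN).
\end{equation}

\textbf{3.) The incoming trace.} Write $\chi u=u_{in}+u_{out}$. On $x_d=0$ we have $u_{in}=Q_{in}(D)v$, where $v$ takes values in $\C^p$, has spectrum in ${\rm supp}\,\chi$, and satisfies $\langle v\rangle\simeq\langle u_{in}\rangle$. The boundary condition gives
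\[
(B+J\psi J)u_{in}=\chi H-(B+J\psi J)u_{out}-J[\chi,\psi]Ju .
\]
By Lemma \ref{local}(b), the symbol of $J\tilde\chi$ is bounded in $S^0$ uniformly in $\nu$. With $w=Ju_{in}=\tilde\chi w$ we have
\[
J\psi w=\psi Jw+[J\tilde\chi,\psi]w-J[\tilde\chi,\psi]w .
\]
Introduce the $p\times p$ symbol
\[
M(x',\zeta)=\big(B+\varrho(\nu\eta)^2\psi(x')\big)Q_{in}(\zeta)\tilde\chi(\zeta).
\]
It is a finite sum of products $h_i(x')\mu_i(\zeta)$, and we quantize each such product as $h_i\,\mu_i(D)$. Lemma \ref{comm} and \eqref{uout} give
\[
\langle\Lambda\Op(M)v\rangle^2\le C_K(\gamma^2\cN_0+\cN).
\]
Now apply $\Op({\rm adj}\,M)$. The entries of the adjugate are polynomials in those of $M$, so Lemma \ref{comm} applies to every commutator that occurs. We find
\begin{equation}\label{det}
\langle\Op(|\zeta|\det M)v\rangle^2\le C_K(\gamma^2\cN_0+\cN).
\end{equation}

Expand the determinant:
\[
|\zeta|\det M=|\zeta|\tilde\chi^p\Delta+\sum_ih_i(x')\mu_i(\zeta).
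\]
Each $h_i$ is a monomial of positive degree in the entries of $\psi$. It is therefore real, with $|h_i|_{L^\infty}\le\delta$ if $\delta\le1$, and $|\nabla h_i|_{L^\infty}\le C_K$. Each $\mu_i$ belongs to $S^1$. Because $Q_{in}$ is real for $\gamma=0$, we have $|\im\mu_i|\le C\gamma$.

The operator $(\re\mu_i)(D)$ is symmetric. Hence
\[
\big|\im\big(h_i\mu_i(D)v,v\big)_{L^2}\big|\le\tfrac12\big|\big([h_i,(\re\mu_i)(D)]v,v\big)_{L^2}\big|+C\delta\gamma\langle v\rangle^2\le(C_K+C\delta\gamma)\langle v\rangle^2 .
\]
By Lemma \ref{local}(c),
\[
\pm\,\im\big(\Op(|\zeta|\det M)v,v\big)_{L^2}\ge(c\gamma-C\delta\gamma-C_K)\langle v\rangle^2 .
\]
For $\delta$ small and $\gamma$ large, \eqref{det} now gives
\begin{equation}\label{uin}
\langle u_{in}\rangle^2\le C_K(\cN_0+\gamma^{-2}\cN).
\end{equation}

\textbf{4.) Conclusion.} For $m$ incoming, \eqref{um} implies
\[
\gamma|u_m|^2\le C\langle u_m\rangle^2+C_K\gamma^{-1}(|F|^2+|u|^2).
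\]
Together with \eqref{uout} and \eqref{uin}, this shows $\gamma|\chi u|^2+\langle\chi u\rangle^2\le C_K(\cN_0+\gamma^{-2}\cN)$. Summing over the partition and using \eqref{away}, we obtain
\[
\cN\le C_K\cN_0+(C\delta^2+C_K\gamma^{-2})\cN .
\]
We fix $\delta$ small, and then $\gamma_K$ large.
\end{proof}

When $\nu>0$, we call a function \emph{band-limited} if its spectrum in $y$ lies in $\{|\eta|\le2/\nu\}$.

\begin{cor}\label{exist}
Let $\nu>0$ and suppose \eqref{coef} holds in $t<T$. Let $F,H$ be band-limited, square integrable in $t<T$, and zero in $t<0$. Then \eqref{lin} has a unique band-limited solution in $t<T$ that vanishes in $t<0$ and is square integrable together with its trace. It satisfies \eqref{est} with all norms restricted to $t<T$.
\end{cor}

\begin{proof}
Extend $h$ and $\psi$ to be independent of $t$ for $t\ge T$. Fix $\gamma\ge\gamma_K$ and $T_0\in\R$. Consider the band-limited $u$ that vanish in $t<T_0$ and for which the norm $|u|_\gamma+|\tilde Lu|_\gamma+\langle u\rangle_\gamma$ is finite. Replace $(E,h,\psi)$ by $\lambda(E,h,\psi)$, with $0\le\lambda\le1$. Then \eqref{lin} defines a bounded map from this Banach space to the space of band-limited data that vanish in $t<T_0$ and have $|F|_\gamma+\langle H\rangle_\gamma$ finite.

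By \eqref{est}, this map is bounded below uniformly in $\lambda$. For $\lambda=0$ it is onto, by the Fourier--Laplace transform and the Paley--Wiener theorem. By the method of continuity it is onto for $\lambda=1$. Since $T_0$ is arbitrary and solutions are unique, a solution vanishes as long as its data do.

Solving with the data $1_{t<T}(F,H)$ gives existence and the localized estimate. Let $u$ solve the homogeneous problem in $t<T$. Let $\vartheta(t)$ be a cutoff supported in $t<T$ and equal to $1$ for $t\le T'$, where $T'<T$. The data of $\vartheta u$ vanish in $t<T'$, so $u$ vanishes there. This proves uniqueness.
\end{proof}

\subsection{The regularized singular system}

\begin{nota}
\textup{(a) All functions now vanish in $t<0$. Let $Z=(\partial_{x'},\partial_\theta)$. On $b\Omega_T$ we set}
\[
\langle V\rangle_{n,\gamma}^2=\sum_{|\alpha|=n}\|{\rm e}^{-\gamma t}Z^\alpha V\|_{L^2}^2 .
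\]
\textup{Integration by parts in $t$ gives $\gamma\langle V\rangle_{n-1,\gamma}\le\langle V\rangle_{n,\gamma}$, so this is a norm on $H^n$. For $U$ defined on $\Omega_T$, we let $|U|_{n,\gamma}$ be the $L^2$ norm in $x_d$ of $\langle U(x_d)\rangle_{n,\gamma}$, and we write $\langle U\rangle_{n,\gamma}=\langle U(0)\rangle_{n,\gamma}$.}

\textup{(b) The space $\cE^n_T$ consists of the $U\in L^2H^n\cap C_bH^{n-1}$ with trace in $H^n$. We use the norms}
\[
\|U\|_{n,\gamma}=|U|_{n,\gamma}+\langle U\rangle_{n,\gamma}+\sup_{x_d\ge0}\langle U(x_d)\rangle_{n-1,\gamma},\qquad\|U\|_{\cE^n_T}=\|U\|_{n,1}.
\]

\textup{(c) We set $|U|_\Lip=|U|_{L^\infty}+|ZU|_{L^\infty}$. By Sobolev embedding, the $\cE^s_T$ norm controls $|Z^\alpha U|_{L^\infty}$ for $|\alpha|\le2$.}

\textup{(d) Let $k$ be the variable dual to $\theta$. On functions of $(x,\theta)$, the operators $J$ and $\Lambda_y$ and the term ``band-limited'' are defined with $\eta$ replaced by $\eta+k\ueta/\eps$.}
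\end{nota}

The operator $J$ is an integral of translations in $(y,\theta)$. It is bounded on $L^\infty$ and on $H^n$, uniformly in $\eps$ and $\nu$. For $\eps\le1$ we also have
\begin{equation}\label{epsL}
\langle\eps\Lambda_yV\rangle_{n,\gamma}\le C\langle V\rangle_{n+1,\gamma},\qquad\langle(J-I)V\rangle_{n,\gamma}\le C\,\frac\nu\eps\,\langle V\rangle_{n+1,\gamma}.
\end{equation}

The substitution $u(x)=U(x,\theta+\beta\cdot x'/\eps)$ preserves the measure ${\rm d}x\,{\rm d}\theta$. It turns $\cL$ into $\tilde L+E$, and it turns the operators in (d) into those of the previous subsection. Corollary \ref{exist}, applied for each $\theta$ and integrated, is thus a statement about singular problems, with constants independent of $\eps$.

By \eqref{L}, $D_mP_mU=P_m(\cL U-\cM U)$. Pair this identity, differentiated $n-1$ times, with the same derivative of $P_mU$. The term containing $\eps^{-1}\partial_\theta$ drops out, and integration in $x_d$ gives
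\begin{equation}\label{trace}
\sup_{x_d\ge0}\langle U(x_d)\rangle_{n-1,\gamma}\le C\big(|U|_{n,\gamma}+|\cL U|_{n-1,\gamma}\big).
\end{equation}

The problem $\cL U=F$, $BU|_{x_d=0}=H$ has constant coefficients, so it commutes with $Z$. For band-limited data in $L^2H^n\times H^n$, Corollary \ref{exist} and \eqref{trace} therefore provide a unique band-limited solution, and
\begin{equation}\label{const}
\|U\|_{n,\gamma}\le C_0\,\gamma^{-1}\big(|\Lambda_yF|_{n,\gamma}+\langle\Lambda_yH\rangle_{n,\gamma}\big)\qquad(\gamma\ge\gamma_0).
\end{equation}
The constants $C_0$ and $\gamma_0$ do not depend on $\eps$, $\nu$ or $T$. For $n=0$ the supremum is omitted from the norm.

We shall obtain the solution of \eqref{sing} as a limit of band-limited solutions of
\begin{equation}\label{reg}
\cL U=-\eps Jq(JU),\qquad BU|_{x_d=0}=\eps JG-\eps Jr(JU)|_{x_d=0},
\end{equation}
where $0<\nu\le1$.

\begin{prop}[Uniform estimate]\label{uniform}
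Fix $T$ and $K$. There are $\eps_0>0$ and $M$ such that, for $\eps\le\eps_0$, $0<\nu\le1$ and $T_1\le T$, every band-limited solution $U\in\cE^s_{T_1}$ of \eqref{reg} with $|U|_\Lip\le K$ satisfies $\|U\|_{\cE^s_{T_1}}\le M$.
\end{prop}

\begin{proof}
Let $V=JU$, $h=\eps q'(V)$ and $\psi=\eps r'(V)|_{x_d=0}$. The functions $\eps(\partial_j+\eps^{-1}\beta_j\partial_\theta)V$, $0\le j<d$, are bounded by $CK$. By the equation, $\eps\partial_dV$ is bounded by a constant $C(K)$. After the substitution above, $h$ and $\psi$ are therefore Lipschitz in $x$, uniformly in $\theta$, $\eps$ and $\nu$. Also $|\psi|_{L^\infty}\le\eps C(K)\le\delta$ for small $\eps$.

For $|\alpha|=s$, the function $W=Z^\alpha U$ solves
\[
\cL W+JhJW=-\eps J\,\mathcal C_\alpha,\qquad BW+J\psi JW=\eps JZ^\alpha G-\eps J\,\mathcal C'_\alpha,
\]
where $\mathcal C_\alpha=Z^\alpha q(V)-q'(V)Z^\alpha V$, and $\mathcal C'_\alpha$ is defined in the same way with $r$. A first derivative of $\mathcal C_\alpha$ is a sum of terms
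\[
q^{(l)}(V)(Z^{\alpha_1}V,\dots,Z^{\alpha_l}V),\qquad l\ge2,\quad|\alpha_i|\ge1,\quad\sum|\alpha_i|=s+1 .
\]
Such a term is a product of derivatives of $ZV$ of total order $s+1-l\le s-1$. Lemma \ref{moser}, applied to $ZV$, gives
\[
|\mathcal C_\alpha|_{1,\gamma}\le C(K)|U|_{s,\gamma},\qquad\langle\mathcal C'_\alpha\rangle_{1,\gamma}\le C(K)\langle U\rangle_{s,\gamma}.
\]
By Corollary \ref{exist} and \eqref{epsL},
\[
\gamma|U|_{s,\gamma}^2+\langle U\rangle_{s,\gamma}^2\le C(K)\Big(\frac{|U|^2_{s,\gamma}}{\gamma^3}+\frac{\langle U\rangle^2_{s,\gamma}+\langle G\rangle^2_{s+1,\gamma}}{\gamma^2}\Big).
\]
We fix $\gamma=\gamma(K)$ large, absorb the terms in $U$, and conclude with \eqref{trace}.
\end{proof}

\begin{prop}[Continuation]\label{continue}
Fix $T$, $K$ and $M$. There is $\eps_0>0$ such that, for $\eps\le\eps_0$ and $0<\nu\le1$, there is $\ell>0$ with the following property. Let $0\le T_1<T$, and let $U_1$ be a band-limited solution of \eqref{reg} on $\Omega_{T_1}$ with $|U_1|_\Lip\le K-1$ and $\|U_1\|_{\cE^s_{T_1}}\le M$. Then $U_1$ extends to a band-limited solution $U\in\cE^s_{T_2}$ with $|U|_\Lip\le K$, where $T_2=\min(T,T_1+\ell)$.
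\end{prop}

\begin{proof}
Take $\gamma=\max(\gamma_0,2/\nu)$, so that $\Lambda_y\le2\gamma$ on band-limited functions. Let
\[
\mathcal B=\{U\in\cE^s_{T_2}:\ U=U_1\text{ in }t<T_1,\ \|U\|_{s,\gamma}\le R\}.
\]
Choose $R$, independently of $T_1$ and $U_1$, so that $R\ge4C_0\langle G\rangle_{s,\gamma}$ and $\mathcal B$ contains an extension of $U_1$ obtained by reflection in $t$. Elements of $\mathcal B$ satisfy $|U|_\Lip\le K-1+C{\rm e}^{\gamma T}R\,\ell$. We choose $\ell$ so that this is at most $K$.

For $U\in\mathcal B$, let $\mathcal TU$ be the solution of the constant coefficient problem whose data are the right sides of \eqref{reg}. By uniqueness, $\mathcal TU=U_1$ in $t<T_1$. By \eqref{const} and Lemma \ref{moser},
\[
\|\mathcal TU\|_{s,\gamma}\le\frac R2+\eps C(K)R,\qquad\|\mathcal TU-\mathcal TU'\|_{0,\gamma}\le\eps C(K)\|U-U'\|_{0,\gamma},
\]
where $C(K)$ does not depend on $\gamma$ or $\nu$. If $\eps C(K)\le\frac12$, the iterates of $\mathcal T$ stay in $\mathcal B$ and converge in the low norm. The limit solves \eqref{reg} and has $|U|_\Lip\le K$. It belongs to $\cE^s_{T_2}$ by weak compactness and \eqref{trace}.
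\end{proof}

\section{Error analysis}

For $T<T^\sharp$, define on $\Omega_T$
\[
\cU^0_\eps(x,\theta)=\sum_{m\in\cI}a\Big(x'-x_d\bw_m,\theta+\frac{\omega_mx_d}\eps\Big)\,{\rm e}^{-x_dE_m}e_m .
\]
Then $u_\eps^{app}(x)=\cU^0_\eps(x,\beta\cdot x'/\eps)$. The function $\cU^0_\eps$ vanishes for $x_d>CT$, and $Z^\alpha\cU^0_\eps$ is bounded uniformly in $\eps$ for $|\alpha|\le2$.

\subsection{Comparison with the leading profile}

\begin{prop}\label{error}
Fix $T<T^\sharp$ and $M$. There is $C$ such that, for $\eps\le1$, $0<\nu\le\eps^2$ and $T_1\le T$, every band-limited solution of \eqref{reg} with $\|U\|_{\cE^s_{T_1}}\le M$ satisfies
\[
|U-\cU^0_\eps|_{L^\infty}\le C\eps,\qquad|U-\cU^0_\eps|_\Lip\le C\sqrt\eps\qquad\text{on }\Omega_{T_1}.
\]
\end{prop}

\begin{proof}
We write $O_n(\lambda)$ for a function whose norm in $L^2H^n\cap C_bH^n$ is at most $C\lambda$. For functions on the boundary the norm is that of $H^n$. Every index $n$ below satisfies $n\ge s-6>\frac{d+1}2$, so these spaces are algebras and embed in $L^\infty$. We put $U_m=P_mU$, and likewise for other functions.

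Write \eqref{reg} as $\cL U=\eps F$, $BU|_{x_d=0}=\eps H$. By Lemma \ref{moser}, $F$ is bounded in $L^2H^s\cap C_bH^{s-1}$ and $H$ is bounded in $H^s$. Since $\nu\le\eps^2$, \eqref{epsL} gives
\begin{equation}\label{FH}
F=-q_0(U,U)+O_{s-2}(\eps),\qquad H=G-r_0(U,U)+O_{s-2}(\eps).
\end{equation}

\textbf{1.) A bounded primitive.} Let $\Theta=(\partial_\theta+\eps)^{-1}U$ and $\rho=\eps(\partial_\theta+\eps)^{-1}$. Then $\cL\Theta=\rho F$ and $B\Theta|_{x_d=0}=\rho H$. On every $H^n$, the operator $\rho$ has norm at most $1$ and $\partial_\theta\rho$ has norm at most $\eps$. The symbol of $\Lambda_y\rho$ is bounded by
\[
\frac{\eps\,(\gamma+|\eta|+|k|/\eps)}{|ik+\eps|}\le\gamma+|\eta|+1 .
\]
So \eqref{const}, with $\gamma=\gamma_0$ and $n=s-1$, shows that $\Theta$ is bounded in $\cE^{s-1}_{T_1}$. We therefore have
\begin{equation}\label{Theta}
\Theta=O_{s-2}(1),\qquad D_l\Theta_l=P_l(\rho F-\cM\Theta)=O_{s-3}(1),\qquad U=\partial_\theta\Theta+\eps\Theta .
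\end{equation}

\textbf{2.) Diagonalization.} For $l\ne m$ let $\Phi_{ml}=P_m\cM\Theta_l$. The $m$-th component of the equation is
\[
X_mU_m=\eps F_m-\sum_{l\ne m}(\partial_\theta\Phi_{ml}+\eps\Phi_{ml}).
\]
Define
\begin{equation}\label{Y}
Y_m=U_m+\eps\sum_{l\ne m}\frac{\Phi_{ml}}{\omega_l-\omega_m}=U_m+O_{s-3}(\eps).
\end{equation}
By \eqref{nonres}, the terms $\partial_\theta\Phi_{ml}$ cancel in $X_mY_m$, and
\[
X_mY_m=\eps F_m+\eps\sum_{l\ne m}\Big(\frac{(D_l+P_m\cM)\Phi_{ml}}{\omega_l-\omega_m}-\Phi_{ml}\Big).
\]
Now $D_l\Phi_{ml}=P_m\cM P_l(\rho F-\cM\Theta)$ by \eqref{Theta}. Hence
\begin{equation}\label{XY}
X_mY_m=\eps\big(F_m+N_m\Theta+N_m'\rho F\big)=O_{s-4}(\eps).
\end{equation}
Here $N_m=P_mN_m$ and $N'_m=P_mN'_m$ are differential operators in $x'$ of orders $2$ and $1$, with constant coefficients independent of $\eps$. From \eqref{out}, \eqref{Y} and \eqref{XY} we obtain
\begin{equation}\label{Uout}
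U_j=O_{s-4}(\eps)\qquad(j\in\cO).
\end{equation}

\textbf{3.) The trace.} The linear map $w\mapsto(Bw,(P_jw)_{j\in\cO})$ on $\R^N$ has kernel $\R e$. Set $a_\eps=e\cdot U|_{x_d=0}/|e|^2$, which is bounded in $H^s$. The boundary condition and \eqref{Uout} give
\begin{equation}\label{tr}
U=a_\eps e+O_{s-4}(\eps),\qquad\partial_\theta\Theta_l=a_\eps e_l+O_{s-4}(\eps)\qquad\text{on }x_d=0 .
\end{equation}
Since $b\cdot BP_m=0$ for $m\in\cI$, we have $\eps\,b\cdot H=\sum_{j\in\cO}b\cdot BU_j$ on $x_d=0$. Apply $\eps^{-1}\partial_\theta$ and use \eqref{Y}:
\[
\partial_\theta(b\cdot H)=\sum_{j\in\cO}b\cdot B\Big(\eps^{-1}\partial_\theta Y_j+\sum_{l\ne j}\frac{P_j\cM\,\partial_\theta\Theta_l}{\omega_j-\omega_l}\Big).
\]
By \eqref{X}, \eqref{FH} and \eqref{tr}, this becomes
\begin{equation}\label{aeps}
Xa_\eps+\kappa\,\partial_\theta(a_\eps^2)=\partial_\theta(b\cdot G)-\sum_{j\in\cO}b\cdot B\,\eps^{-1}\partial_\theta Y_j|_{x_d=0}+O_{s-5}(\eps).
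\end{equation}
In steps 4 and 5 we show that, for $j\in\cO$,
\begin{equation}\label{claim}
\big|\eps^{-1}\partial_\theta Y_j|_{x_d=0}\big|_{L^\infty}\le C\eps .
\end{equation}

\textbf{4.) Linear contributions to \eqref{claim}.} By \eqref{XY},
\[
\eps^{-1}\partial_\theta Y_j=X_j^{-1}\Big(\partial_\theta F_j+\sum_lN_j\partial_\theta\Theta_l+N_j'\partial_\theta\rho F\Big).
\]
The last term in the bracket is $O_{s-2}(\eps)$. The term with $l=j$ equals $N_j(U_j-\eps\Theta_j)$, which is $O_{s-6}(\eps)$ by \eqref{Uout}.

For $l\ne j$, let $\Phi=N_j\Theta_l$. By \eqref{Theta}, $\Phi=O_{s-4}(1)$ and $(D_l+P_j\cM)\Phi=O_{s-5}(1)$. Then \eqref{nonres} gives
\[
X_j^{-1}\partial_\theta\Phi=\frac\eps{\omega_l-\omega_j}\Big(\Phi-X_j^{-1}(D_l+P_j\cM)\Phi\Big)=O_{s-5}(\eps).
\]

\textbf{5.) Interactions of incoming pulses.} By \eqref{FH} and \eqref{Uout},
\[
\partial_\theta F_j=-\sum_{m,l\in\cI}P_j\,\partial_\theta q_0(U_m,U_l)+O_{s-5}(\eps).
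\]
Write $U_m(x,\theta)=\sigma_m(x,\theta+\omega_mx_d/\eps)$. Then $\partial_d\sigma_m$ is a translate in $\theta$ of $D_mU_m=P_m(\eps F-\cM U)$. So $\sigma_m$ is bounded in $H^1(\R_+;H^{s-2})$. Define
\[
S(\theta)=\sum_{m\in\cI}\ \sup_x\big(|\sigma_m(x,\theta)|+|\partial_\theta\sigma_m(x,\theta)|\big).
\]
Apply the embedding $H^1(\R_+;H^{s-3}_{x'})\subset L^\infty$ for each fixed $\theta$, and integrate in $\theta$. This shows $\|S\|_{L^2(\R)}\le C$.

The numbers $\omega_m-\omega_j$ and $\omega_l-\omega_j$ are not zero, since $j$ is outgoing. By \eqref{out} and the Cauchy--Schwarz inequality, on $x_d=0$ we have
\begin{multline*}
\big|X_j^{-1}P_j\,\partial_\theta q_0(U_m,U_l)\big|\\
\le C\int_0^\infty S\Big(\theta+\frac{(\omega_m-\omega_j)z}\eps\Big)\,S\Big(\theta+\frac{(\omega_l-\omega_j)z}\eps\Big)\,{\rm d}z\le C\eps\,\|S\|_{L^2}^2 .
\end{multline*}
This covers both $m=l$ and $m\neq l$, and completes the proof of \eqref{claim}.

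\textbf{6.) Conclusion.} By \eqref{burgers}, \eqref{aeps} and \eqref{claim}, the difference $w=a_\eps-a$ satisfies
\[
\big|Xw+\kappa(a_\eps+a)\partial_\theta w+\kappa\,w\,\partial_\theta(a_\eps+a)\big|\le C\eps,\qquad w=0\text{ in }t<0 .
\]
The functions $a_\eps$ and $a$ are bounded in $W^{1,\infty}$. Integration along characteristics gives $|w|_{L^\infty}\le C\eps$.

For $m\in\cI$, it follows from \eqref{Y} and \eqref{tr} that $|Y_m-a\,e_m|\le C\eps$ on $x_d=0$. Now \eqref{in} and \eqref{XY} give $|Y_m-P_m\cU^0_\eps|_{L^\infty}\le C\eps$. With \eqref{Y} and \eqref{Uout}, this proves the first estimate. The second follows by interpolation, because $Z^\alpha(U-\cU_\eps^0)$ is bounded for $|\alpha|=2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first prove the corresponding statement for the singular system.

\begin{theo}\label{main2}
Make the assumptions of Theorem \ref{main}, and let $T<T^\sharp$. There are $\eps_0>0$ and $C$ such that, for $0<\eps\le\eps_0$, the system \eqref{sing} has a solution $U_\eps\in\cE^s_T$ with
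\[
\|U_\eps\|_{\cE^s_T}\le C,\qquad|U_\eps-\cU^0_\eps|_{L^\infty}\le C\eps,\qquad|U_\eps-\cU^0_\eps|_\Lip\le C\sqrt\eps .
\]
\end{theo}

\begin{proof}
Let $K=2+\sup_\eps|\cU^0_\eps|_\Lip$. Let $M$ be given by Proposition \ref{uniform}, and then $C$ by Proposition \ref{error}. Take $\eps$ so small that Propositions \ref{uniform} and \ref{continue} apply and $C\sqrt\eps\le1$. Let $0<\nu\le\eps^2$.

Suppose \eqref{reg} has a band-limited solution in $\cE^s_{T_1}$ with $|U|_\Lip\le K-1$. This is true for $T_1=0$. By Propositions \ref{uniform} and \ref{continue}, the solution extends to $T_2=\min(T,T_1+\ell)$ with $|U|_\Lip\le K$. Proposition \ref{uniform} then gives $\|U\|_{\cE^s_{T_2}}\le M$, and Proposition \ref{error} restores the bound $|U|_\Lip\le K-1$ on $\Omega_{T_2}$. Since $\ell$ does not depend on $T_1$, finitely many steps yield a solution $U^\nu$ on $\Omega_T$. It satisfies the three estimates uniformly in $\nu$.

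Now fix $\eps$ and let $\nu\to0$. By the equation, $\partial_dU^\nu$ is bounded. Hence a subsequence converges locally uniformly. It also converges weakly in $L^2H^s$, and the traces converge weakly in $H^s$. By \eqref{epsL} the limit solves \eqref{sing}, and by \eqref{trace} it lies in $\cE^s_T$. The estimates pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{1.) Existence and the upper bounds.} Let $T<T^*$. By Lemma \ref{modify} we may assume $T<T^\sharp$; this changes neither $G$ nor $a$ at the center. Set $u_\eps(x)=U_\eps(x,\beta\cdot x'/\eps)$. This function solves \eqref{u}. It lies in $H^2\cap W^{1,\infty}$, by the trace theorem and by the equation for the normal derivatives. The estimates in (a) follow from Theorem \ref{main2}, with the equation used once more to bound $\eps\partial_du_\eps$.

\textbf{2.) Uniqueness.} Let $u'\in H^2\cap W^{1,\infty}$ be another solution. Suppose that $T_0<T$ is the largest time up to which $u'=u_\eps$. The difference $w=u'-u_\eps$ solves \eqref{lin} with $J=I$, zero data, and the Lipschitz coefficients
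\[
h=\eps\int_0^1q'(u_\eps+\lambda w)\,{\rm d}\lambda,\qquad\psi=\eps\int_0^1r'(u_\eps+\lambda w)|_{x_d=0}\,{\rm d}\lambda .
\]
If $\eps_0$ is small, then $|\psi|\le\delta/2$ for $t\le T_0$. Hence $|\psi|\le\delta$ for $t\le T_1$, for some $T_1\in(T_0,T)$. We freeze the coefficients in $t\ge T_1$.

Let $T_0<T'<T_1$, and let $\vartheta(t)$ be a cutoff supported in $t<T_1$ and equal to $1$ for $t\le T'$. The source term for $\vartheta w$ is $\vartheta'A_0w$, which is supported in $t\ge T'$. Proposition \ref{linear} gives $\gamma\|w\|^2_{L^2(t<T')}\le C/\gamma$ for all large $\gamma$. Thus $w=0$ in $t<T'$, a contradiction.

\textbf{3.) The lower bound.} On $x_d=0$ we have $u^{app}_\eps=a\,e$, so $Bu_\eps^{app}=0$. By \eqref{u} and part (a),
\[
B(u_\eps-u^{app}_\eps)=\eps\,\Psi\Big(x',\frac{\beta\cdot x'}\eps\Big)+O(\eps^2),\qquad\Psi=G-a^2\,r_0(e,e).
\]
Let $\mathbf n=(0,\ueta/|\ueta|^2)$, which is defined by Lemma \ref{local}(b). Given $x_0'$ with $\beta\cdot x'_0=0$ and $\theta\in\R$, the point $x'=x_0'+\eps\theta\,\mathbf n$ satisfies $\beta\cdot x'/\eps=\theta$ and tends to $x_0'$. Therefore
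\[
\liminf_{\eps\to0}\ \eps^{-1}|B(u_\eps-u_\eps^{app})|_{L^\infty}\ge\sup\{|\Psi(x',\theta)|:t<T,\ \beta\cdot x'=0,\ \theta\in\R\}.
\]
Suppose the right side is zero. Equation \eqref{burgers} reads $Xa=\partial_\theta(b\cdot\Psi)$, and $X$ is tangent to the center. Hence $a=0$ at the center, and then $G=\Psi=0$ there. This proves (b).

\textbf{4.) The breaking time.} Let $T<T^*$. On $x_d=0$, Theorem \ref{main2} gives
\[
\mathbf n\cdot\nabla_{x'}(\eps u_\eps)=(\partial_\theta U_\eps+\eps\,\mathbf n\cdot\nabla_{x'}U_\eps)\Big(x',0,\frac{\beta\cdot x'}\eps\Big)=\partial_\theta a\Big(x',\frac{\beta\cdot x'}\eps\Big)e+O(\sqrt\eps).
\]
Evaluating at the points used in step 3, we find
\[
\liminf_{\eps\to0}|\nabla(\eps u_\eps)|_{L^\infty(t<T)}\ge c\,\sup\{|\partial_\theta a(x',\theta)|:t<T,\ \beta\cdot x'=0,\ \theta\in\R\},
\]
with $c>0$ independent of $T$. By \eqref{blow}, the right side tends to infinity as $T\uparrow T^*$. By uniqueness, a solution on a longer interval coincides with $u_\eps$ in $t<T$ when $\eps$ is small. This proves (c).
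\end{proof}

\appendix
\section{Commutator and product estimates}

Let $S^n$ be the class of symbols $\mu(\tau,\eta,\gamma)$, $\gamma\ge1$, such that $|\partial^\alpha_{\tau,\eta}\mu|\le C_\alpha|\zeta|^{n-|\alpha|}$ for all $\alpha$. Recall that $\Lambda$ is the multiplier with symbol $|\zeta|$.

\begin{lem}\label{comm}
Let $h$ be a bounded Lipschitz function on $\R^d$, and let $\mu_1\in S^1$ and $\mu_0\in S^0$ be scalar. Then
\[
\|[\mu_1(D),h]\|_{L^2\to L^2}+\|\Lambda[\mu_0(D),h]\|_{L^2\to L^2}\le C|\nabla h|_{L^\infty},
\]
where $C$ depends on finitely many of the $C_\alpha$ and not on $\gamma$.
\end{lem}

\begin{proof}
For $\gamma=1$, the bound on the first term is the commutator theorem of Calder\'on and Coifman--Meyer \cite{CM}; see also \cite[Section 3.6]{T}. The general case follows by the dilation $x'\mapsto\gamma x'$. For the second term, write $\Lambda[\mu_0,h]=[\Lambda\mu_0,h]-[\Lambda,h]\mu_0$.
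\end{proof}

\begin{lem}\label{moser}
Let $V\in H^n\cap L^\infty(b\Omega_T)$ vanish in $t<0$, and let $|\alpha_1|+\dots+|\alpha_l|\le n$. Then
\[
\Big\|{\rm e}^{-\gamma t}\prod_{i=1}^l|Z^{\alpha_i}V|\Big\|_{L^2}\le C\,|V|_{L^\infty}^{l-1}\,\langle V\rangle_{n,\gamma},
\]
with $C$ independent of $T$ and of $\gamma\ge1$. Consequently, if $\Phi$ is smooth and $\Phi(0)=0$, then $\langle\Phi(V)\rangle_{n,\gamma}\le C(|V|_{L^\infty})\langle V\rangle_{n,\gamma}$.
\end{lem}

\begin{proof}
Since $\langle V\rangle_{n-1,\gamma}\le\langle V\rangle_{n,\gamma}$, we may assume $\sum|\alpha_i|=n$. Both sides then scale in the same way under dilations of $(x',\theta)$, so we may take $\gamma=1$. On each strip $T-i-1<t<T-i$ the weight is comparable to a constant, and the Gagliardo--Nirenberg inequalities bound the product by $C|V|_{L^\infty}^{l-1}\|V\|_{H^n}$. We sum the squares over $i$. The last assertion follows from the chain rule.
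\end{proof}

On $\Omega_T$ these estimates are applied for each $x_d$ and then integrated.

\end{document}
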